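\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sym}{{\mathrm{sym}}}
\newcommand{\hsum}{\sideset{}{^h}\sum}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title[Zero density in weight aspect]{A short proof of the zero-density estimate for modular form $L$-functions in weight aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hough's zero-density estimate for the $L$-functions of level one Hecke eigenforms of large weight $k$. The argument needs a mollified moment on only one vertical line, and only up to a constant. It uses no Kloosterman sums or Bessel functions, and it is valid up to height $\sqrt{k}$.
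\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{selberg_zeta} showed that $\zeta(s)$ has $O(T^{1-\sigma/4}\log T)$ zeros up to height $T$ with real part exceeding $\frac12+\sigma$, and he proved a corresponding bound for the Dirichlet $L$-functions to a large modulus \cite{selberg_dirichlet}. Since no logarithm is lost, these estimates carry information at distances from the critical line comparable to the mean spacing of the zeros. For degree two $L$-functions, bounds of the same quality were found by Luo \cite{luo} in $t$-aspect, by Kowalski and Michel \cite{kowalski_michel} in level aspect, and by Hough \cite{hough} in weight aspect. Hough's method has recently been carried over to symmetric squares by Yin \cite{yin}. Arguments resting on the large sieve apply to more families, but they lose powers of the logarithm; see Blomer and Thorner \cite{blomer_thorner}.

Here we give a simpler proof of Hough's theorem. The proof in \cite{hough} first evaluates a twisted second moment by means of an approximate functional equation, the Petersson and Voronoi formulas, and the asymptotics of $J_{k-1}$ in its transition range. It then bounds a mollified second moment by $1+O(k^{-\theta\sigma})$ on every line $\Re(s) = \frac12+\sigma$, by moving contours into the zero-free region of $\zeta$. The leading constant $1$ has to survive the removal of the harmonic weights, and this calls for a subconvexity bound, the method of \cite{kowalski_michel}, and a second mollifier computation. Later work, discussed below, offers other routes to the twisted moment, but we know of none that shortens the remaining steps. None of the tools just listed is used in this paper.

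Let $k$ be a large even integer, and let $H_k$ be the set of Hecke eigenforms
\[f(z) = \sum_{n\geq 1} \lambda_f(n) n^{\frac{k-1}{2}} e(nz), \qquad \lambda_f(1) = 1,\]
in the space of weight $k$ cusp forms for $SL_2(\zed)$, so that $|H_k| = \frac{k}{12}+O(1)$. Each $f \in H_k$ gives an entire function $L(s;f)$, defined for $\Re(s)>1$ by
\begin{equation}\label{euler_product}
L(s;f) = \sum_{n\geq 1} \frac{\lambda_f(n)}{n^s} = \prod_p \left(1 - \frac{\lambda_f(p)}{p^s} + \frac{1}{p^{2s}}\right)^{-1}.
\end{equation}
Zeros are always counted with multiplicity.

\begin{mainthm}\label{zero_density}
Fix $0<\theta<\frac14$. Uniformly for $\sigma \geq \frac{2}{\log k}$ and $\frac{1}{\log k} \leq T \leq \sqrt{k}$,
\[\frac{1}{|H_k|}\sum_{f \in H_k} \#\left\{\rho: L(\rho;f) = 0,\ \Re(\rho) > \half+\sigma,\ |\Im(\rho)|<T\right\} \ll_\theta T k^{-\theta\sigma}\log k.\]
\end{mainthm}

\noindent This contains the Main Theorem of \cite{hough}, in which $T<k^\delta$ and $\delta,\theta$ are unspecified small constants.

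As in \cite{hough}, the arithmetic input is a twisted second moment. Put
\[\langle f,f\rangle = \int_{SL_2(\zed)\backslash \mathbb{H}} |f(z)|^2 y^{k-2}\,dx\,dy, \qquad w_f = \frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle},\]
and write $\sum^h$ for a sum over $H_k$ with the harmonic weights $w_f$. Also put
\[G(\alpha) = (2\pi)^{-\alpha}\,\Gamma\left(\tfrac k2+\alpha\right), \qquad \tau_{\alpha,\beta}(\ell) = \sum_{ad=\ell} a^{-\frac12-\alpha}d^{-\frac12-\beta}.\]

\begin{thm}\label{twisted_moment}
Let $\nu = \sigma+it$ with $0<\sigma\leq 1$ and $0<|t|\leq 2\sqrt k$. For all integers $\ell \geq 1$,
\[\hsum_{f\in H_k} \lambda_f(\ell)\left|L(\half+\nu;f)\right|^2 = \sum_{\alpha = \pm\nu}\ \sum_{\beta = \pm\overline{\nu}} C_{\alpha,\beta}\,\tau_{\alpha,\beta}(\ell) + O_\epsilon\left(\ell^{\frac12+\sigma+\epsilon}k^{-\frac12-2\sigma}\right).\]
Here $C_{\alpha,\beta}$ equals $\zeta(1+\alpha+\beta)G(\alpha)G(\beta)/|G(\nu)|^2$ if the two signs agree, and $i^k$ times this quantity if they differ.
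\end{thm}

\noindent Formulas of this kind are known. An exact identity is due to Kuznetsov and, independently, to Iwaniec and Sarnak; see Balkanova and Frolenkov \cite[Theorem 4.2]{balkanova_frolenkov}, who bound its hypergeometric terms at the central point by the Liouville--Green method. Wei, Yang and Zhao \cite{wei_yang_zhao} reach the moment through a relative trace formula, a method applied to such averages by Ramakrishnan and Rogawski \cite{ramakrishnan_rogawski}. The work closest to our Section \ref{twisted_section} is Wei's note \cite{wei}, which recovers Kuznetsov's identity by integrating the kernel of a Hecke operator along the imaginary axis. We start from the same integral and shorten its treatment in two ways. The matrices with a zero entry are grouped so that one beta integral produces all four main terms. The other matrices are bounded in absolute value, so that no hypergeometric or Legendre function appears.

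\section{Outline of proof}

Zeros are detected by the following lemma, which takes the place of Selberg's form of the argument principle. The idea of passing by convexity from a bound on one line to decay on its right is not new: Kowalski and Michel \cite{kowalski_michel} use it before applying Selberg's lemma. Here Poisson's formula gives the decay, and together with a Blaschke product, as in the proof of Jensen's inequality, it also counts the zeros.

\begin{lem}\label{zero_detection}
Let $0<\theta<\kappa$. Let $h$ be an entire function for which $e^{\kappa z}(h(z)-1)/(1+z)^2$ is bounded on $\Re(z)\geq 0$, and set
\[B = \int_{\bR} \frac{1+|h(iu)|}{(1+u^2)^2}\,du.\]
Then for $A \geq 1$, the number $N$ of zeros of $h$ with $\Re(z)>A$ and $|\Im(z)|\leq 1$ satisfies $N \ll_{\theta,\kappa} Be^{-\theta A}$.
\end{lem}

\begin{proof}
Let $z = x+iy$ with $x\geq 1$ and $|y|\leq 1$. Then $|1+z|^2 \leq 5x^2$, and $1+u^2 \leq 3(x^2+(u-y)^2)$ for real $u$. If $g$ is entire and $g(z)/(1+z)^2$ is bounded on the right half-plane, Poisson's formula for this quotient gives
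\begin{equation}\label{poisson}
|g(z)| \leq \frac{|1+z|^2}{\pi}\int_{\bR} \frac{|g(iu)|}{1+u^2}\,\frac{x\,du}{x^2+(u-y)^2} \leq 5x^3\int_{\bR}\frac{|g(iu)|}{(1+u^2)^2}\,du.
\end{equation}
The choice $g(z) = e^{\kappa z}(h(z)-1)$ yields $|h(z)-1| \leq 5Bx^3e^{-\kappa x}$.

We may assume $N>0$. The last bound is at least $1$ at each zero being counted, and it tends to $0$ as $x\to\infty$. Hence there is a largest $x_0$ with
\[5Bx_0^3e^{-\kappa x_0} = \half,\]
and each of these zeros $\rho$ has $A<\Re(\rho)<x_0$. Also $|h(x_0)|\geq \frac12$, so $N$ is finite. Since $|x_0-\rho|^2 \leq (x_0-1)^2+1\leq x_0^2$,
\[\left|\frac{x_0+\overline\rho}{x_0-\rho}\right|^2 = 1+\frac{4x_0\Re(\rho)}{|x_0-\rho|^2} \geq 1+\frac{4}{x_0} \geq e^{1/x_0}.\]
Now apply (\ref{poisson}) at $z = x_0$ to $g(z) = h(z)\prod_\rho \frac{z+\overline\rho}{z-\rho}$, which has the same modulus as $h$ on the imaginary axis. We get $\frac12 e^{N/(2x_0)} \leq 5Bx_0^3 = \frac12 e^{\kappa x_0}$. Therefore
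\[N \leq 2\kappa x_0^2 = 20\kappa B x_0^5e^{-\kappa x_0} \ll Be^{-\theta x_0} \leq Be^{-\theta A}. \qedhere\]
\end{proof}

The bound is linear in $B$, so a first absolute moment is all that we need. From now on we write
\[\eta = \frac{1}{\log k}.\]

\begin{prp}\label{natural_mollification}
Fix $0<\kappa<\frac14$. There are Dirichlet polynomials $M(s;f)$, $f\in H_k$, such that the products $ML(s;f) = M(s;f)L(s;f)$ satisfy
\begin{align}
\label{crude_bound} ML(s;f) &\ll k^{1/4}(k+|s|) && (\Re(s)\geq \half),\\
\label{far_right} ML(s;f) - 1 &\ll k^{-\kappa(\Re(s)-2)} && (\Re(s)\geq 2),
\end{align}
and, for $0<|t|\leq 2\sqrt k$,
\begin{equation}\label{first_moment}
\frac{1}{|H_k|}\sum_{f\in H_k}\left|ML(\half+\eta+it;f)\right| \ll 1+\left(\frac{\eta}{|t|}\right)^{1/2}.
\end{equation}
\end{prp}

\begin{proof}[Deduction of Theorem \ref{zero_density}]
Fix $\kappa$ with $\theta<\kappa<\frac14$. For $|t_0|\leq \sqrt k$ put
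\[h_f(z) = ML(\half+\eta+it_0+\eta z;f).\]
By (\ref{crude_bound}) and (\ref{far_right}), $h_f$ satisfies the hypothesis of Lemma \ref{zero_detection}; the bound there may depend on $k$, since it does not enter the conclusion. Let $B_f$ be the corresponding integral. Using (\ref{first_moment}) for $|u|\leq\sqrt k$ and (\ref{crude_bound}) for $|u|>\sqrt k$, we find
\[\frac{1}{|H_k|}\sum_{f\in H_k}B_f \ll \int_{\bR}\frac{1+|u+t_0/\eta|^{-1/2}}{(1+u^2)^2}\,du + k^{1/4}\int_{\sqrt k}^\infty \frac{k+u}{u^4}\,du \ll 1.\]
Take $A = \sigma\log k-1 \geq 1$ in the lemma. It shows that, on average over $f$, the function $L(s;f)$ has $O(k^{-\theta\sigma})$ zeros with $\Re(s)>\frac12+\sigma$ and $|\Im(s)-t_0|\leq\eta$. The interval $[-T,T]$ is covered by $O(T\log k)$ such windows.
\end{proof}

It remains to prove the Proposition. We prove Theorem \ref{twisted_moment} in Section \ref{twisted_section}, and in Section \ref{mollifier_section} we bound the harmonic mean square of $ML$. Constant factors are harmless in (\ref{first_moment}), and so is the singularity at $t=0$. For this reason the four main terms can be bounded separately, by one and the same argument, and in Section \ref{weights_section} the weights can be removed by Cauchy--Schwarz.

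\section{Some lemmas}

This section lists the classical results that we quote.

\begin{lem}\label{hecke}
For $f\in H_k$ the numbers $\lambda_f(n)$ are real, and
\[\lambda_f(m)\lambda_f(n) = \sum_{g|(m,n)}\lambda_f\left(\frac{mn}{g^2}\right), \qquad |\lambda_f(n)|\leq d(n).\]
For all complex $\alpha$,
\begin{equation}\label{hecke_integral}
\int_0^\infty f(iy)y^{\frac k2+\alpha}\frac{dy}{y} = (2\pi)^{-\frac k2}G(\alpha)L(\half+\alpha;f).
\end{equation}
Moreover $L(s;f)\ll k+|s|$ for $\Re(s)\geq\frac12$.
\end{lem}

\noindent The bound for $\lambda_f(n)$ is Deligne's \cite{deligne}, and the last statement is a weak form of the convexity bound. See \cite[Chapters 5 and 14]{iwaniec_kowalski}.

\begin{lem}[Kernel of a Hecke operator]\label{kernel}
For $\ell\geq1$ and $z,z'$ in the upper half-plane,
\[\sum_{\substack{a,b,c,d\in\zed\\ ad-bc=\ell}}(czz'+dz'+az+b)^{-k} = \frac{2(2\pi i)^k}{\Gamma(k)\,\ell^{\frac{k-1}{2}}}\hsum_{f\in H_k}\lambda_f(\ell)f(z)f(z'),\]
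and the series converges absolutely.
\end{lem}

\noindent This is Petersson's identity \cite[Theorem 1]{zagier}, with $\langle f,f\rangle$ expressed through $w_f$.

\begin{lem}[Lipschitz formula]\label{lipschitz}
For $x>0$,
\[\sum_{n\in\zed}(x+in)^{-k} = \frac{(2\pi)^k}{\Gamma(k)}\sum_{m\geq1}m^{k-1}e^{-2\pi mx}.\]
\end{lem}

\noindent This is the case of Poisson summation that gives the Fourier expansion of Eisenstein series.

\begin{lem}[{\cite[Theorem 01]{hall_tenenbaum}}]\label{multiplicative}
Let $g\geq0$ be a multiplicative function with $\sum_{p\leq y}g(p)\log p\leq A_1y$ for all $y\geq 0$ and $\sum_p\sum_{j\geq2}g(p^j)p^{-j}\log p^j\leq A_2$. Then for $x>1$,
\[\sum_{n\leq x}g(n)\leq (A_1+A_2+1)\frac{x}{\log x}\sum_{n\leq x}\frac{g(n)}{n}.\]
\end{lem}

We also use the elementary bounds $\frac1x\leq\zeta(1+x)\leq1+\frac1x$ for $x>0$ and $\zeta(1+it)\ll |t|^{-1}+\log(2+|t|)$ for real $t \neq 0$. Finally, Stirling's formula gives, for $|x|\leq 1$ and $|t|\leq2\sqrt k$,
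\begin{equation}\label{stirling}
|G(x+it)|\asymp k^x\,\Gamma(\tfrac k2), \qquad \Gamma(k)\asymp 2^k\sqrt k\,\Gamma(\tfrac k2)^2.
\end{equation}

\section{Twisted second moment, Proof of Theorem \ref{twisted_moment}}\label{twisted_section}

In Lemma \ref{kernel} take $z = iy$ and $z' = iy'$, with $y = e^{v+u}$ and $y' = e^{v-u}$. Then $czz'+dz'+az+b = ie^vZ$, where
\[Z = Z_{a,b,c,d}(u,v) = ae^u+de^{-u}+i(ce^v-be^{-v}).\]
For a function $K$ on $\bR^2$ write
\[I(K;\alpha,\beta) = \Gamma(k)\,\ell^{\frac{k-1}{2}}\iint_{\bR^2}K(u,v)e^{(\alpha-\beta)u+(\alpha+\beta)v}\,du\,dv.\]
Integrate the identity of Lemma \ref{kernel} against $y^{k/2+\nu}(y')^{k/2+\overline\nu}$ with respect to the measure $\frac{dy\,dy'}{yy'} = 2\,du\,dv$. By (\ref{hecke_integral}),
\begin{equation}\label{unfolded}
|G(\nu)|^2\hsum_{f\in H_k}\lambda_f(\ell)\left|L(\half+\nu;f)\right|^2 = I(K_1+K_2+K_3;\nu,\overline\nu).
\end{equation}
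Here $K_1$, $K_2$ and $K_3$ are the sums of $Z^{-k}$ over the solutions of $ad-bc=\ell$ with $bc=0$, with $ad=0$, and with $abcd\neq0$, respectively. We shall see that each of the three integrals converges absolutely.

\subsection{The main terms}

Set
\[W(\alpha,\beta) = G(\alpha)G(\beta)\zeta(1+\alpha+\beta)\tau_{\alpha,\beta}(\ell),\]
which is symmetric in $\alpha$ and $\beta$. We claim that for $|\Re(\alpha)|,|\Re(\beta)|\leq1$ and $\alpha+\beta\neq0$,
\begin{equation}\label{main_terms}
I(K_1;\alpha,\beta) = W(\alpha,\beta)+W(-\alpha,-\beta).
\end{equation}
The argument imitates Riemann's treatment of the theta function.

Since $k$ is even, $K_1$ is twice the sum of its terms with $a,d>0$. Fix such a pair, so that $ad=\ell$, and put $X = ae^u+de^{-u}\geq e^{|u|}$. By Lemma \ref{lipschitz},
\[\vartheta(v) := \sum_{n\in\zed}(X+ine^{-v})^{-k} = \frac{(2\pi e^v)^k}{\Gamma(k)}\sum_{m\geq1}m^{k-1}e^{-2\pi mXe^v}.\]
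Let $\vartheta_0(v) = \vartheta(v)-X^{-k}\mathbf{1}_{v<0}$. For $v \neq 0$, the sum of $Z^{-k}$ over the pairs $(b,c)$ with $bc=0$ is
\[\vartheta(v)+\vartheta(-v)-X^{-k} = \vartheta_0(v)+\vartheta_0(-v).\]
We have $\vartheta_0(v)\ll_k(Xe^{|v|})^{-k/2}$. For $v>0$ this follows from the second series for $\vartheta$, and for $v<0$ from the first, because $|X+ine^{|v|}|^2\geq |n|Xe^{|v|}$. Thus $I(K_1;\alpha,\beta)$ converges absolutely.

For $\Re(s)>0$, termwise integration of the second series gives
\[\int_{\bR}\vartheta_0(v)e^{sv}dv = \Phi(s)-\frac{X^{-k}}{s}, \qquad \Phi(s) = \frac{\Gamma(k+s)\zeta(1+s)}{\Gamma(k)(2\pi)^sX^{k+s}}.\]
By analytic continuation this holds for $|\Re(s)|<\frac k2$, $s\neq0$. When the identities at $s$ and $-s$ are added the terms $X^{-k}/s$ cancel, leaving
\[\int_{\bR}\big(\vartheta_0(v)+\vartheta_0(-v)\big)e^{sv}dv = \Phi(s)+\Phi(-s).\]
Take $s=\alpha+\beta$. The integral over $u$ is Euler's beta integral in the variable $ae^{2u}/d$:
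\[\int_{\bR}\frac{e^{(\alpha-\beta)u}\,du}{X^{k+\alpha+\beta}} = \frac{\Gamma(\frac k2+\alpha)\Gamma(\frac k2+\beta)}{2\,\Gamma(k+\alpha+\beta)}\,a^{-\frac k2-\alpha}d^{-\frac k2-\beta}.\]
Multiplying by $2\Gamma(k)\ell^{(k-1)/2}$ and summing over $a,d$, we see that $\Phi(s)$ contributes $W(\alpha,\beta)$. The substitution $(\alpha,\beta)\mapsto(-\beta,-\alpha)$ negates $s$ and fixes $\alpha-\beta$, so $\Phi(-s)$ contributes $W(-\beta,-\alpha)$. This proves (\ref{main_terms}).

The identity $iZ_{a,b,c,d}(u,v) = Z_{-c,-d,a,b}(v,u)$ shows that $K_2(u,v) = i^kK_1(v,u)$. Hence
\[I(K_2;\nu,\overline\nu) = i^kI(K_1;\nu,-\overline\nu) = i^kW(\nu,-\overline\nu)+i^kW(-\nu,\overline\nu).\]
After division by $|G(\nu)|^2$, the sums $K_1$ and $K_2$ therefore give exactly the four main terms of the theorem.

\subsection{The error term}

Suppose that $abcd\neq0$, and put
\[P = |a|e^u-|d|e^{-u}, \qquad Q = |c|e^v-|b|e^{-v}, \qquad D = \max(|ad|,|bc|,\ell).\]
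The largest of $|ad|,|bc|,\ell$ is the sum of the other two, so
\[|Z|^2 = a^2e^{2u}+d^2e^{-2u}+c^2e^{2v}+b^2e^{-2v}+2\ell = 4D+P^2+Q^2.\]
The middle expression shows that $e^v\leq|Z|$. Also $\frac{dP}{du}\geq2\sqrt{|ad|}$ and $\frac{dQ}{dv}\geq2\sqrt{|bc|}$. Changing variables to $P,Q$ and then to polar coordinates, we obtain
\[\iint_{\bR^2}\frac{e^{2\sigma v}}{|Z|^k}\,du\,dv \leq \iint_{\bR^2}\frac{(4D+P^2+Q^2)^{\sigma-\frac k2}}{4\sqrt{|abcd|}}\,dP\,dQ \ll \frac{D^{1+\sigma-\frac k2}}{2^kk\sqrt{|abcd|}}.\]

Let $0<\epsilon<1$. For each integer $m\neq0,\ell$ there are $O(D^{\epsilon/2})$ matrices with $ad=m$ and $bc=m-\ell$. Since $D\geq\ell$ and $D^2\geq|m(m-\ell)|$,
\[D^{1+\sigma+\frac\epsilon2-\frac k2}\leq\ell^{1+\sigma+\epsilon-\frac k2}\,|m(m-\ell)|^{-\epsilon/4}.\]
By Cauchy--Schwarz, $\sum_{m\neq0,\ell}|m(m-\ell)|^{-1/2-\epsilon/4}\leq2\zeta(1+\frac\epsilon2)$. Consequently, by (\ref{stirling}),
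\[I(K_3;\nu,\overline\nu)\ll\frac{\Gamma(k)}{2^kk}\,\ell^{\frac12+\sigma+\epsilon}\ll|G(\nu)|^2\,\ell^{\frac12+\sigma+\epsilon}k^{-\frac12-2\sigma}.\]
In view of (\ref{unfolded}), Theorem \ref{twisted_moment} is proved. \qed

\section{Mollification}\label{mollifier_section}

Let $a_f(n)$ be the Dirichlet coefficients of $1/L(s;f)$. By (\ref{euler_product}) we have $a_f(n) = \mu(n_1)\lambda_f(n_1)$ if $n = n_1n_2^2$ with $n_1n_2$ squarefree, and $a_f(n)=0$ if $n$ is not of this form. Fix $\kappa'$ with $\kappa<\kappa'<\frac14$, and a smooth function $\psi:\bR\to[0,1]$ that is supported in $[-1,\kappa']$ and equal to $1$ on $[0,\kappa]$. Our mollifier is
\[M(s;f) = \sum_{n\geq1}\frac{a_f(n)}{n^s}\,\psi(\eta\log n).\]

Since $|a_f(n)|\leq d(n)$, we have $M(s;f)\ll k^{1/4}$ for $\Re(s)\geq\frac12$, and (\ref{crude_bound}) follows from Lemma \ref{hecke}. The $n$th Dirichlet coefficient of $ML-1$ vanishes for $n\leq k^\kappa$, and is always bounded by that of $\zeta(s)^4$. This gives (\ref{far_right}).

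\begin{prp}\label{mollifier_bound}
For $0<|t|\leq2\sqrt k$,
\[\hsum_{f\in H_k}\left|ML(\half+\eta+it;f)\right|^2\ll1+\frac{\eta}{|t|}.\]
\end{prp}

\noindent We handle the cut-off by Fourier inversion, as is done for smooth sieve weights by Green and Tao \cite[Appendix D]{green_tao}. This keeps every Euler product absolutely convergent.

\begin{proof}
Put $\nu=\eta+it$. For $m = m_1m_2^2$ and $n = n_1n_2^2$ as above,
\[a_f(m)a_f(n) = \mu(m_1)\mu(n_1)\sum_{g|(m_1,n_1)}\lambda_f\left(\frac{m_1n_1}{g^2}\right).\]
Let $r_{\alpha,\beta}(m,n)$ be the right side with $\lambda_f$ replaced by $\tau_{\alpha,\beta}$, and let it be $0$ unless $m$ and $n$ are cube-free. Expand $|M|^2$ and apply Theorem \ref{twisted_moment}. Each pair $m,n\leq k^{\kappa'}$ contributes an error $O(k^{-1/2+\epsilon})$, so the moment equals
\[\sum_{\alpha=\pm\nu}\ \sum_{\beta=\pm\overline\nu}C_{\alpha,\beta}S_{\alpha,\beta}+O(1),\]
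where
\[S_{\alpha,\beta} = \sum_{m,n\geq1}\frac{r_{\alpha,\beta}(m,n)}{m^{\frac12+\nu}n^{\frac12+\overline\nu}}\,\psi(\eta\log m)\psi(\eta\log n).\]
As $\alpha+\beta\in\{\pm2\eta,\pm2it\}$, it follows from (\ref{stirling}) that
\[C_{\alpha,\beta}\ll|\zeta(1+\alpha+\beta)|\ll\frac1\eta+\frac1{|t|}.\]
It is therefore enough to show that $S_{\alpha,\beta}\ll\eta$. Fix the two signs and write $\tau = \tau_{\alpha,\beta}$.

Fourier inversion for $e^\xi\psi(\xi)$ gives a Schwartz function $\phi$ such that $\psi(\xi) = \int_\bR\phi(u)e^{-(1+iu)\xi}du$. Since $r_{\alpha,\beta}$ is multiplicative in the pair $(m,n)$,
\begin{equation}\label{fourier}
S_{\alpha,\beta} = \iint_{\bR^2}\phi(u)\phi(v)\prod_pE_p\;du\,dv,
\end{equation}
where
\begin{gather*}
E_p = (1+x^2)(1+y^2)-\tau(p)(x+y)(1+xy)+(1+\tau(p^2))xy,\\
x = p^{-\frac12-2\eta-it-iu\eta}, \qquad y = p^{-\frac12-2\eta+it-iv\eta}.
\end{gather*}
We have $|\tau(p^j)|\leq(j+1)p^{-j(1/2-\eta)}$. Hence every term of $E_p$ other than $1$ is $O(p^{-1-\eta})$, which justifies (\ref{fourier}), and
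\[E_p = 1+e_p+O(p^{-2}), \qquad e_p = (x+y)(x+y-\tau(p))-xy.\]

Let $U = 1+|u|+|v|$ and $\omega = U\eta\log p$. If $\omega\leq1$ then
\[p^{1+\eta}e_p = (p^{it}+p^{-it})\left(p^{it}+p^{-it}-p^{-i\Im(\alpha)}-p^{-i\Im(\beta)}\right)-1+O(\omega).\]
The first bracket is real. The second is purely imaginary for every choice of signs, because $|\Im(\alpha)| = |\Im(\beta)| = |t|$. Thus $p^{1+\eta}\Re(e_p) = -1+O(\omega)$. If $\omega>1$ we use only that $p^{1+\eta}e_p\ll1$. As $\min(1,\omega)\ll1-e^{-\omega}$, there is an absolute constant $C>0$ such that for all $p$,
\[\Re(e_p)\leq-\frac{1}{p^{1+\eta}}+C\left(\frac{1}{p^{1+\eta}}-\frac{1}{p^{1+\eta+U\eta}}\right).\]
Now $|E_p|\leq\exp(\Re(e_p)+O(p^{-2}))$, and $\sum_pp^{-s} = \log\zeta(s)+O(1)$ for $s>1$. Therefore
\[\prod_p|E_p|\ll\frac{1}{\zeta(1+\eta)}\left(\frac{\zeta(1+\eta)}{\zeta(1+\eta+U\eta)}\right)^{C}\ll\eta\,U^C.\]
Since $\phi$ decays rapidly, (\ref{fourier}) gives $S_{\alpha,\beta}\ll\eta$.
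\end{proof}

\section{Removing the harmonic weights}\label{weights_section}

\begin{lem}\label{weights}
We have $\sum_{f\in H_k}w_f^{-1}\ll k^2$.
\end{lem}

\noindent Equivalently, $L(1,\sym^2f)$ is bounded on average. Much more is known about these values (see Lau and Wu \cite{lau_wu}), but the bound that we need follows quickly from Theorem \ref{twisted_moment}.

\begin{proof}
Put $R(x) = \sum_{n\leq x}\lambda_f(n)^2$ and $V(x) = \sum_{n\leq x}\lambda_f(n)^2/n$. The standard fundamental domain lies in the region $|\Re(z)|\leq\frac12$, $\Im(z)\geq\frac{1}{4\pi}$. Parseval's identity on this region gives
\[w_f^{-1}\leq\frac{1}{\Gamma(k-1)}\int_0^\infty R(x)e^{-x}x^{k-2}dx\leq R(2k)+O(1),\]
where for $x>2k$ we used $R(x)\ll x^2$ and $e^{-x}\leq e^{-k}e^{-x/2}$.

Next we shorten the sum. By Deligne's bound, Lemma \ref{multiplicative} applies to $\lambda_f^2$ with absolute constants, so $R(x)\ll xV(x)/\log x$. For $0<\delta\leq\frac12$, partial summation then gives
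\[V(x)-V(x^{1-\delta})\leq\frac{R(x)}{x}+\int_{x^{1-\delta}}^x\frac{R(y)}{y^2}\,dy\ll\left(\frac{1}{\log x}+\delta\right)V(x).\]
If $\delta$ is a small absolute constant, it follows that $V(x)\leq2V(x^{1-\delta})$ for all $x$ beyond an absolute constant. A bounded number of iterations yields $V(2k)\ll V(k^{1/8})$. Since $V(k^{1/8})\geq 1$ and $\lambda_f(n)^2 = \sum_{m|n}\lambda_f(m^2)$, we conclude that
\begin{equation}\label{short_majorant}
\frac{1}{kw_f}\ll\frac{V(k^{1/8})}{\log k} = \sum_{m\leq k^{1/8}}c_m\frac{\lambda_f(m^2)}{m},
\end{equation}
where the coefficients $c_m = \eta\sum_{j\leq k^{1/8}/m}j^{-1}$ lie in $[0,1]$ and do not depend on $f$.

The Euler product shows that $|L(\frac32+i;f)|\geq\zeta(\frac32)^{-2}$. On the other hand, Theorem \ref{twisted_moment} with $\sigma=t=1$ and (\ref{stirling}) give, for $\ell\leq\sqrt k$,
\[\hsum_{f\in H_k}\lambda_f(\ell)\left|L(\tfrac32+i;f)\right|^2\ll\frac{d(\ell)}{\ell^{3/2}}+\frac{\ell^2}{k^2}\ll\frac1\ell.\]
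Square (\ref{short_majorant}), insert the factor $|L(\frac32+i;f)|^2$, and expand by the Hecke relations. The result is
\begin{align*}
\frac{1}{k^2}\sum_{f\in H_k}w_f^{-1} &\ll \hsum_{f\in H_k}\left|L(\tfrac32+i;f)\right|^2\Bigg(\sum_{m\leq k^{1/8}}c_m\frac{\lambda_f(m^2)}{m}\Bigg)^2\\
&\ll\sum_{m,n\geq1}\frac{1}{mn}\sum_{g|(m,n)^2}\frac{g^2}{m^2n^2}\ll\sum_{m,n\geq1}\frac{(m,n)^4}{m^3n^3}\leq\zeta(2)\zeta(3)^2. \qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{natural_mollification}}

The bounds (\ref{crude_bound}) and (\ref{far_right}) were checked in Section \ref{mollifier_section}. Let $s=\frac12+\eta+it$. By Cauchy--Schwarz, Lemma \ref{weights} and Proposition \ref{mollifier_bound},
\[\Bigg(\sum_{f\in H_k}|ML(s;f)|\Bigg)^2\leq\Bigg(\sum_{f\in H_k}w_f^{-1}\Bigg)\Bigg(\hsum_{f\in H_k}|ML(s;f)|^2\Bigg)\ll k^2\left(1+\frac{\eta}{|t|}\right).\]
As $|H_k|\asymp k$, this is (\ref{first_moment}). Proposition \ref{natural_mollification} is proved, and with it Theorem \ref{zero_density}. \qed

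\begin{thebibliography}{99}

\bibitem{balkanova_frolenkov} O. Balkanova and D. Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. 23 (2021), 1333--1380; arXiv:1610.03465.

\bibitem{blomer_thorner} V. Blomer and J. Thorner, \emph{Zeros of $L$-functions in families near the critical line}, arXiv:2410.17158.

\bibitem{deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{green_tao} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{hall_tenenbaum} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Math. 90, Cambridge Univ. Press, 1988.

\bibitem{hough} B. Hough, \emph{Zero-density estimate for modular form $L$-functions in weight aspect}, Acta Arith. 154 (2012), 187--216; arXiv:1109.1771.

\bibitem{iwaniec_kowalski} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

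\bibitem{kowalski_michel} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999), 503--542.

\bibitem{lau_wu} Y.-K. Lau and J. Wu, \emph{A density theorem on automorphic $L$-functions and some applications}, Trans. Amer. Math. Soc. 358 (2006), 441--472.

\bibitem{luo} W. Luo, \emph{Zeros of Hecke $L$-functions associated with cusp forms}, Acta Arith. 71 (1995), 139--158.

\bibitem{ramakrishnan_rogawski} D. Ramakrishnan and J. Rogawski, \emph{Average values of modular $L$-series via the relative trace formula}, Pure Appl. Math. Q. 1 (2005), 701--735.

\bibitem{selberg_zeta} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946), no. 5, 89--155.

\bibitem{selberg_dirichlet} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid.-Akad. Oslo I (1946), no. 3.

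\bibitem{wei} Z. Wei, \emph{A note on a classical relative trace formula}, arXiv:2502.18593.

\bibitem{wei_yang_zhao} Z. Wei, L. Yang and S. Zhao, \emph{Relative trace formula and uniform non-vanishing of central $L$-values of Hilbert modular forms}, arXiv:2410.09593.

\bibitem{yin} S. Yin, \emph{A zero-density estimate for the symmetric square $L$-functions in the weight aspect}, arXiv:2610.37371.

\bibitem{zagier} D. Zagier, \emph{The Eichler--Selberg trace formula on $SL_2(\zed)$}, appendix in: S. Lang, \emph{Introduction to Modular Forms}, Springer, 1976, 44--54.

\end{thebibliography}

\end{document}
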